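\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[textwidth=135mm,textheight=200mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{font=\normalfont,label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Kn}{\mathrm{K_{num}}}
\newcommand{\Sm}{\Stab_{\mathrm{mH}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
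\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{Degenerations of stability conditions and\\ birational contractions of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every birational contraction $f\colon Y\to X$ in the minimal model program for terminal threefolds is induced by a degeneration of Bridgeland stability conditions.
Each stability condition on $X$ with a mass-Hom bound is a limit, in both central charge and slicing, of numerical stability conditions on $Y$, and the objects that become massless are exactly those killed by pushforward.
The same holds for a suitable resolution of any projective threefold with canonical singularities, and for every resolution of a projective surface with rational singularities.
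Geometric stability conditions on $X$ are limits of geometric ones on $Y$.

In any dimension, when pushforward is a Verdier localization, we show that such degenerations exist if and only if its kernel carries a stability condition with a mass-Hom bound.
For threefolds we construct one without using a Bogomolov--Gieseker inequality.
\end{abstract}

\section{Introduction}

By the work of Li \cite{Li26} and its extension in \cite{LLLMPSZ26}, every projective variety, singular or not, carries stability conditions in the sense of Bridgeland \cite{Bri07}.
Each variety occurring in a minimal model program therefore has a nonempty stability manifold.
For a contraction $f\colon Y\to X$, one expects the manifold of $X$ to lie in the boundary of that of $Y$, where the objects of $\cN:=\ker\mathbf{R}f_\ast$ lose their mass.

Chou \cite{Cho26} lifts a stability condition $\sigma$ on $X$, together with a suitable heart $\cH$ on $\cN$, to a weak stability condition $\sigma^\sharp_{\cH}$ on $Y$, and asks whether these lifts are limits of Bridgeland stability conditions.
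The answer is shown there to be affirmative when $Y$ is a K3 surface.
The proof uses Serre duality on $Y$ and the fact that $\cH$ is the module category of a finite-dimensional algebra.
Neither is available for a general contraction of a threefold, where $\cN$ may have no heart of finite length.

In this article, we establish the expected picture for the birational contractions of the three-dimensional minimal model program.
Let $\Sm(X)$ be the set of numerical stability conditions on $X$ with a mass-Hom bound in the sense of Halpern-Leistner and Robotis \cite{HLR25}; see Definition \ref{def:mH}.
By \cite[Theorems 1.1 and 1.3]{LLLMPSZ26}, it contains the whole distinguished component constructed there.
In particular, it contains \emph{geometric} stability conditions, for which all skyscraper sheaves are stable of the same phase.

\begin{definition}
A \emph{degeneration to $\sigma=(Z,\cP)\in\Sm(X)$ along $f$} is a continuous family $\sigma_\epsilon=(Z_\epsilon,\cP_\epsilon)\in\Sm(Y)$, defined for small $\epsilon>0$, such that, as $\epsilon\to0$, the charges $Z_\epsilon$ converge to $Z\circ\mathbf{R}f_\ast$ and the slicings $\cP_\epsilon$ converge uniformly to a slicing $\cR$ with $\mathbf{R}f_\ast\cR(\phi)\subseteq\cP(\phi)$ for all $\phi$.
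\end{definition}

Along a degeneration we have $m_{\sigma_\epsilon}(E)\to m_\sigma(\mathbf{R}f_\ast E)$ for every $E$, as one sees on the $\cR$-factors of $E$.
Thus the massless subcategory of the limit is $\cN$.

\begin{theorem}\label{thm:main1}
Let $f\colon Y\to X$ be a birational morphism of normal complex projective varieties. Assume one of the following:
\begin{enumerate}
\item $Y$ is a threefold with terminal singularities, and $-K_Y$ is $f$-nef.
\item $\mathbf{R}f_\ast\cO_Y\simeq\cO_X$, and the exceptional locus has dimension at most one.
\end{enumerate}
Then every $\sigma\in\Sm(X)$ admits a degeneration $\sigma_\epsilon$ along $f$.
If $\sigma$ is geometric, the $\sigma_\epsilon$ can be chosen geometric.
\end{theorem}

Case (i) includes all divisorial, flipping and flopping contractions of terminal threefolds, and all birational contractions of Calabi--Yau threefolds.
The singularities of $X$ need not be isolated.
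For a flip or flop $Y\to X\leftarrow Y^+$, the theorem places $\Sm(X)$ in the boundary of the stability manifolds of both sides.
Case (ii) includes all resolutions of surfaces with rational singularities.

Degenerations can be composed, and this gives the three-dimensional counterpart of the ADE case.

\begin{theorem}\label{thm:main2}
Every complex projective threefold $X$ with canonical singularities has a projective resolution $f\colon Y\to X$ for which the conclusions of Theorem \ref{thm:main1} hold.
\end{theorem}

Both results rest on the following criterion, which has no restriction on dimensions or singularities.

\begin{theorem}\label{thm:main3}
Let $f\colon Y\to X$ be a morphism of complex projective varieties such that $\mathbf{R}f_\ast$ induces an equivalence $\Db(Y)/\cN\simeq\Db(X)$. The following are equivalent:
\begin{enumerate}
\item Every $\sigma\in\Sm(X)$ admits a degeneration along $f$.
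\item Some $\sigma\in\Sm(X)$ admits a degeneration along $f$.
\item $\Sm(\cN)\neq\varnothing$.
\end{enumerate}
\end{theorem}

To prove it, we glue the slicings of $\sigma$ and of $(W,\cQ)\in\Sm(\cN)$ into a slicing $\cR$ of $\Db(Y)$.
The class of an object of $\cR(\phi)$ is in general not bounded by the mass of its pushforward.
We show that the unbounded part of its $W$-charge always has phase $\phi$.
Hence $Z\circ\mathbf{R}f_\ast+\epsilon W$ is nearly compatible with $\cR$, and this suffices to produce a stability condition.

Finally, we return to the question of \cite{Cho26} in its original form.

\begin{theorem}\label{thm:main4}
Let $f$ be as in Theorem \ref{thm:main3} and let $\sigma\in\Sm(X)$.
Let $\cH\subseteq\cN$ be the heart of a bounded $t$-structure, of finite length with simple objects $S_1,\dots,S_k$.
Then $\sigma^\sharp_{\cH}$ is a limit of numerical stability conditions on $Y$ if and only if some real linear form on $\Kn(Y)$ is positive on all the $S_i$.
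In that case it is the limit of a degeneration with constant heart.

If $f$ is the minimal resolution of any projective surface with ADE singularities, this applies to every heart of a bounded $t$-structure on $\cN$.
\end{theorem}

The mass-Hom bound on $\sigma$ is used in an essential way, and we make no claim without it.
We also do not decide whether Theorem \ref{thm:main3}(iii) holds for all extremal contractions in dimension at least four.

\subsection{Related works}
Toda \cite{Tod13} proposed to realize extremal contractions in stability manifolds.
He did so for smooth surfaces, and for smooth threefolds assuming a conjectural Bogomolov--Gieseker inequality.
Further contractions of surfaces are treated in \cite{TX22}, and degenerations with massless ADE configurations on K3 surfaces in \cite{Cho26,RV26}.
In \cite[Remark 5.11]{Cho26}, Chou notes that the K3 argument extends to certain geometric stability conditions on other ADE surfaces.
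The preprint \cite{Arr26} constructs families of stability conditions on small resolutions of nodal threefolds, also by gluing slicings and deforming central charges.

Gluing along semiorthogonal decompositions is studied in \cite{CP10,EH26}.
Our limits are lax pre-stability conditions in the sense of \cite{BPPW22}, where slicings are glued along Verdier quotients and deformed under a lax support hypothesis.
Our estimate replaces that hypothesis.
The gluing in \S3.2 follows \cite{BPPW22} and the torsion-pair method of \cite{Cho26}.
Our heart on $\cN$ comes from separating the slopes of structure sheaves from those of their Serre duals, an idea used for Kuznetsov components in \cite{BLMS23}.

\subsection{Plan of the paper}
Section 2 concerns mass-Hom bounds and a quantitative form of strong generation.
In Section 3 we prove Theorem \ref{thm:main3}.
In Section 4 we construct stability conditions on $\cN$ and deduce Theorems \ref{thm:main1} and \ref{thm:main2}.
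Section 5 contains the proof of Theorem \ref{thm:main4}.

\paragraph{Conventions.}
Varieties are projective over $\mathbb{C}$, and from now on $f_\ast$ and $f^\ast$ are derived.
We write $\D^{[a,b]}$ for the standard $t$-structure, $\fib:=\cone[-1]$ and $\hom:=\dim\Hom$.
Orthogonals refer to $\Hom$ in degree zero only.
The notation $x\lesssim y$ means $x\leq\kappa y$ for a constant $\kappa$ independent of the object under consideration.

\section{Preliminaries}

We use slicings and the distance $d_{\mathrm{sl}}$ of \cite[Sections 3 and 6]{Bri07}, without assuming local finiteness.
Harder--Narasimhan (HN) truncations are written $E_{>\phi}$, $E_{(a,b]}$, and so on.
A pre-stability condition $\sigma=(Z,\cP)$ is a slicing with a compatible central charge.
The mass $m_\sigma(E)$ is the sum of the numbers $|Z(E_i)|$ over the HN factors $E_i$ of $E$.
It is subadditive in distinguished triangles \cite[Proposition 3.3]{Ike21}.

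\begin{lemma}\label{lem:quotient}
If $Q$ is a quotient of $M$ in $\cP(0,1]$, then $\Re Z(Q)$ and $\Im Z(Q)$ are at most $m_\sigma(M)$.
\end{lemma}
\begin{proof}
Using the filtration of $Q$ induced by the HN filtration of $M$, we may assume that $M$ is semistable.
Then $\Im Z(Q)\leq\Im Z(M)$, and a nonzero $Q$ has phase at least that of $M$.
Hence $\Re Z(Q)\leq\max\{0,\Re Z(M)\}$.
\end{proof}

For a variety $X\subseteq\mathbb{P}^n$, let $v\colon\mathrm{K}(\Db(X))\to\Kn(X)$ be the quotient by the kernel of the Euler pairing with perfect complexes.
This is a lattice of finite rank \cite[Section 12]{BLMNPS21}. Set
\[
c(E):=\sum_{j=0}^n\sum_{i\in\mathbb{Z}}\dim H^i(X,E(j)),\qquad E\in\Db(X).
\]
This function is invariant under shifts and subadditive in triangles.

\begin{lemma}\label{lem:c}
\begin{enumerate}
\item For a fixed perfect complex $G$, we have $\sum_i\hom(G,E[i])\lesssim c(E)$. In particular $\|v(E)\|\lesssim c(E)$, and $c$ is independent of the embedding up to constants.
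\item For fixed $G\in\Db(X)$ and $a$, we have $\hom(G,E)\lesssim c(E)$ for $E\in\D^{\geq -a}$.
\item For every slicing $\cP$ of $\Db(X)$, there is $a$ with $\cP(0,1]\subseteq\D^{[-a,a]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $G_0=\bigoplus_{j=0}^n\cO_X(-j)$ generates the perfect complexes as a thick subcategory \cite{Orl09}.
For (ii), replace $G$ by a long brutal truncation of a locally free resolution.

For (iii), Serre duality gives $\Hom(G_0,E[i])^\vee\simeq\Hom(E[i],G_0\otimes\omega_X^\bullet)$.
Since $G_0$ and $G_0\otimes\omega_X^\bullet$ have bounded phases, these groups vanish for all $E\in\cP(0,1]$ once $|i|$ is large.
Beilinson's resolution on $\mathbb{P}^n$ then bounds the amplitude of $E$.
\end{proof}

\begin{definition}\label{def:mH}
For a thick subcategory $\mathcal{C}\subseteq\Db(X)$, let $\Sm(\mathcal{C})$ be the set of pre-stability conditions $(Z,\cP)$ on $\mathcal{C}$ such that:
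\begin{enumerate}[label=(\alph*)]
\item $Z$ is the restriction of a homomorphism $\Kn(X)\to\mathbb{C}$;
\item $\cP(0,1]\subseteq\D^{[-a,a]}$ for some $a$;
\item $c(E)\lesssim|Z(E)|$ for semistable $E$.
\end{enumerate}
We write $\Sm(X):=\Sm(\Db(X))$.
\end{definition}

For $\mathcal{C}=\Db(X)$, Lemma \ref{lem:c} shows that (b) is automatic, and that (c) is equivalent to the mass-Hom bound of \cite{HLR25,LLLMPSZ26}: $\hom(G,E)\lesssim m_\sigma(E)$ for each perfect $G$.
It also shows that (c) implies the support property on the full lattice $\Kn(X)$, as observed in \cite{DUY26}.

We will need to build an object $A$ in a bounded number of steps, using about $c(A)$ copies of a generator.
The first half of the proof is a standard factorization argument; compare \cite{BV03}.

\begin{proposition}\label{prop:generation}
For every $a$, there are $G\in\Db(X)$ and $\ell\geq1$ with the following property.
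Each $A\in\D^{[-a,a]}$ is a direct summand of an object with a filtration of length $\ell$, whose factors are direct summands of $G^{\oplus k}$ for some $k\lesssim c(A)$.
\end{proposition}
\begin{proof}
By \cite[Theorem 7.38]{Rou08}, there are $G_0$ and $\ell$ such that every object of $\Db(X)$ is a summand of an object of $\cG^{\ast\ell}$.
Here $\cG$ consists of the finite sums of shifts of $G_0$, and $\cG^{\ast\ell}$ of the objects filtered with $\ell$ factors in $\cG$.
Let $\cG_e\subseteq\cG$ consist of the sums of $G_0[i]$ with $i\geq-e$.

We claim that for all $b,j$ there is $e$ such that every morphism from $A\in\D^{\leq b}$ to $B\in\cG^{\ast j}$ factors through $\cG_e^{\ast j}$.
We use induction on $j$. Take a triangle $B_1\to B\to B_2$ with $B_1\in\cG^{\ast(j-1)}$ and $B_2\in\cG$.
For degree reasons, $A\to B_2$ factors through a summand $B_2'\in\cG_e$, with $e$ depending only on $b$.
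Then $A':=\fib(A\to B_2')$ lies in $\D^{\leq b'}$, with $b'$ depending only on $b$.
The morphism $A'\to B$ factors through $B_1$ and hence, after increasing $e$, through some $B_1'\in\cG_e^{\ast(j-1)}$.
Therefore $A\to B$ factors through the homotopy pushout $B'$ of $A\leftarrow A'\to B_1'$.
There is a triangle $B_1'\to B'\to B_2'$, which proves the claim.

Take $e$ for $(b,j)=(a,\ell)$, so that $1_A$ factors through $\cG_e^{\ast\ell}$ for each $A\in\D^{[-a,a]}$.
Starting from $A_0:=A$, form the evaluation triangles
\[
G_j:=\bigoplus_{i\geq-e}\Hom(G_0[i],A_{j-1})\otimes G_0[i]\longrightarrow A_{j-1}\longrightarrow A_j,\qquad 1\leq j\leq\ell.
\]
By induction and Lemma \ref{lem:c}(ii), the $A_j$ have uniformly bounded amplitude, $c(A_j)\lesssim c(A)$, and each sum runs over a fixed finite set of $i$ with multiplicities $\lesssim c(A)$.
Each $A_{j-1}\to A_j$ annihilates all morphisms from $\cG_e$.
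Hence $A\to A_\ell$ annihilates all morphisms from $\cG_e^{\ast\ell}$, and so it is zero.
Thus $A$ is a summand of $\fib(A\to A_\ell)$, which is filtered by the $G_j$.
\end{proof}

\section{Degenerations along Verdier localizations}

\subsection{Nearly compatible central charges}

The following variant of \cite[Theorem 7.1]{Bri07} starts from a slicing that need not have a compatible central charge.
The slicing $\cP$ is defined as in that theorem, and we include a proof.
Set $\lambda_\psi:=\Im(e^{-i\pi\psi}Z)$.

\begin{proposition}\label{prop:deform}
Let $\cR$ be a slicing of $\Db(Y)$, let $Z\colon\Kn(Y)\to\mathbb{C}$ be a homomorphism, and let $0<\delta<1/8$.
Assume that every nonzero $E\in\cR(\phi)$ satisfies $\|v(E)\|\lesssim|Z(E)|$ and $Z(E)\in\mathbb{R}_{>0}e^{i\pi\psi}$ for some $\psi$ with $|\psi-\phi|<\delta$.

Put $\cW_\psi:=\cR(\psi-\delta,\psi+\delta)$.
Let $\cP(\psi)$ consist of the $E\in\cW_\psi$ such that $\lambda_\psi(E)=0$, and $\lambda_\psi(F)\leq0$ for all triangles $F\to E\to G$ with $F,G\in\cW_\psi$.
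Then $(Z,\cP)$ is a stability condition with $d_{\mathrm{sl}}(\cP,\cR)\leq\delta$.
The $\cR$-factors $E_i$ of any $E\in\cP(\psi)$ satisfy $\sum|Z(E_i)|\leq\sqrt2\,|Z(E)|$.
\end{proposition}
\begin{proof}
The charges $Z(E_i)$ have phases within $2\delta$ of $\psi$.
This gives the last assertion, the compatibility of $Z$ with $\cP$, and the support property.
It remains to prove that $\cP$ is a slicing.

Fix $\theta\in\mathbb{R}$, and set
\[
\cA:=\cR(\theta-\tfrac12,\theta+\tfrac12],\qquad J:=[\theta-2\delta,\theta+2\delta],\qquad\cW:=\cR(\theta-3\delta,\theta+3\delta).
\]
For $\psi\in J$, the function $\lambda_\psi$ is positive on nonzero objects of $\cA\cap\cR(\geq\psi+\delta)$, and negative on those of $\cA\cap\cR(\leq\psi-\delta)$.
Call a subobject $F\subseteq M$ in $\cA$ \emph{$\psi$-strict} if $F\in\cR(>\psi-\delta)$ and $M/F\in\cR(<\psi+\delta)$.
Given any $F\subseteq M$, put $F_1:=F_{>\psi-\delta}$.
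The preimage $F_2$ of $(M/F_1)_{\geq\psi+\delta}$ is $\psi$-strict, and $\lambda_\psi(F_2)>\lambda_\psi(F)$ unless $F$ was already $\psi$-strict.

If $F$ is $\psi$-strict for some $\psi\in J$, then $M_{\geq\theta+3\delta}\subseteq F\subseteq M_{>\theta-3\delta}$, with both quotients in $\cW$.
On nonzero objects of $\cW$ we have $0<\|v\|\lesssim\Re(e^{-i\pi\theta}Z)$.
Hence such subobjects of $M$ have finitely many classes, and every chain of them is finite.

It follows that $\lambda_\psi$ attains a maximum on the subobjects of $M$, and that every maximizer is $\psi$-strict.
Maximizers are closed under intersection, so there is a smallest one, $M^\psi$.
We have $\lambda_\psi\geq0$ on quotients of $M^\psi$, and $\lambda_\psi\leq0$ on subobjects of $M/M^\psi$.
It also follows that $M\in\cP(\psi)$ if and only if both $0$ and $M$ are maximizers.

We use the following observation.
\begin{itemize}
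\item[$(\ast)$] Let $\psi<\psi'$ in $J$. Suppose that $\lambda_{\psi'}\geq0$ on the quotients of $E\in\cA\cap\cR(>\psi'-\delta)$, and that $\lambda_\psi\leq0$ on the subobjects of $G\in\cA\cap\cR(<\psi+\delta)$. Then $\Hom(E,G)=0$.
\end{itemize}
Indeed, a nonzero image would lie in $\cW$, and the phase of its charge would be both $\geq\psi'$ and $\leq\psi$.
This gives $\Hom(\cP(\psi'),\cP(\psi))=0$ for all $\psi'>\psi$, the case $\psi'\geq\psi+2\delta$ being trivial.

By $(\ast)$, the subobjects $M^\psi$ decrease with $\psi\in J$, so they take finitely many values.
By continuity of $\lambda_\psi$ in $\psi$, the values $M^{\psi+}$ and $M^{\psi-}$ just above and below $\psi$ also maximize $\lambda_\psi$.
Thus $M^{\psi+}=M^\psi$ and $M^{\psi-}/M^\psi\in\cP(\psi)$.
Consequently $M^{\theta-2\delta}/M^{\theta+2\delta}$ has an HN filtration for $\cP$, with phases greater than $\theta-2\delta$.

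Say that $E$ is \emph{below $\theta$} if $E\in\cR(<\theta+\delta)$ and $\Hom(\cP(\psi),E)=0$ for all $\psi>\theta$.
Every object is below some $\theta$.
If $E$ is below $\theta$, take $M:=E_{>\theta-1/2}\in\cA$.
Then $M^{\theta+2\delta}=0$, so $M^{\theta-2\delta}$ has an HN filtration.
Its phases lie in $(\theta-2\delta,\theta]$, since its first factor maps nontrivially to $E$.
By $(\ast)$, the cone of $M^{\theta-2\delta}\to E$ is below $\theta-2\delta$.

Iterating, we obtain for arbitrarily negative $\theta$ a triangle $F\to E\to E'$ in which $E'$ is below $\theta$ and $F$ has an HN filtration with phases greater than $\theta$.
For $\theta\ll0$, both $E$ and $F[1]$ lie in $\cR(>\theta+\delta)$. Then so does $E'$, and therefore $E'=0$.
\end{proof}

\subsection{Gluing of slicings}

For the rest of this section, $f$ is as in Theorem \ref{thm:main3}, and we fix $\sigma=(Z,\cP)\in\Sm(X)$.
In this subsection, $\cQ$ is any slicing of $\cN$ satisfying Definition \ref{def:mH}(b).

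\begin{lemma}\label{lem:torsion}
For $\cU=\cQ(>\phi)$ or $\cQ(\geq\phi)$, every $E\in\Db(Y)$ lies in a triangle $U\to E\to E'$ with $U\in\cU$ and $E'\in\cU^\perp$.
For $\cU=\cQ(<\phi)$ or $\cQ(\leq\phi)$, it lies in a triangle $E'\to E\to U$ with $U\in\cU$ and $E'\in{}^\perp\cU$.
\end{lemma}
\begin{proof}
In the first case, choose $m$ with $\cU\subseteq\D^{\leq m}$, and put $B:=\tau^{\leq m}\fib(E\to f^!f_\ast E)\in\Db(Y)$.
By adjunction, every morphism from $\cU$ to $E$ factors through $B$, and $f_\ast$ annihilates $B\to E$.
As $f_\ast$ is a Verdier localization, $B\to E$ factors through some $N\in\cN$.
Every morphism from $\cU$ to $E$ then factors through the HN truncation of $N$ lying in $\cU$.
Thus $\cU$ is contravariantly finite.
In a Krull--Schmidt triangulated category such as $\Db(Y)$, a contravariantly finite subcategory closed under extensions and summands is the first half of a torsion pair \cite[Proposition 2.3]{IY08}.
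The second case is dual, using $\tau^{\geq-m}\cone(f^\ast f_\ast E\to E)$.
\end{proof}

\begin{proposition}\label{prop:glue}
The categories
\[
\cR(\phi):=\{E\in\cQ(>\phi)^\perp\cap{}^\perp\cQ(<\phi)\mid f_\ast E\in\cP(\phi)\}
\]
form a slicing of $\Db(Y)$ with $\cR(\phi)\cap\cN=\cQ(\phi)$.
\end{proposition}
\begin{proof}
The last equality is clear.
Let $E\in\cR(\phi)$ and $F\in\cR(\psi)$ with $\phi>\psi$.
A morphism $E\to F$ is annihilated by $f_\ast$, so it factors through some $N\in\cN$, and then through $N_{\geq\phi}$. Hence it is zero.

We construct HN filtrations by induction on the number of HN factors of $f_\ast E$.
If there are none, we use $\cQ$.
Otherwise, let $A\in\cP(\phi)$ be the first factor.
Take a triangle $U\to E\to E_1$ with $U\in\cQ(>\phi)$ and $E_1\in\cQ(>\phi)^\perp$.
Represent $A\to f_\ast E_1$ by a morphism $C\to E_1$.
By Lemma \ref{lem:torsion} we may assume that $C\in{}^\perp\cQ(<\phi)$.
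Take a triangle $U'\to\cone(C\to E_1)\to E_2$ with $U'\in\cQ(\geq\phi)$ and $E_2\in\cQ(\geq\phi)^\perp$.
The object $E':=\fib(E_1\to E_2)$ lies in $\cQ(>\phi)^\perp$ and in a triangle $C\to E'\to U'$.
Therefore $E'\in\cR(\phi)$.

By induction, $E_2$ has an HN filtration.
Since $f_\ast E_2\in\cP(<\phi)$, a first factor of phase $\geq\phi$ would lie in $\cQ(\geq\phi)$, contradicting $E_2\in\cQ(\geq\phi)^\perp$.
Concatenating the factors of $U$, the object $E'$ and the factors of $E_2$ gives the filtration of $E$.
\end{proof}

Next we single out lifts of objects of $\Db(X)$, as in \cite{IY20} and \cite[Remark 3.11]{Cho26}.

\begin{lemma}\label{lem:hom}
If $E\in{}^\perp\cQ(\leq a+1)$ and $F\in\cQ(>a)^\perp$, then $\Hom(E,F)\to\Hom(f_\ast E,f_\ast F)$ is bijective.
\end{lemma}
\begin{proof}
Any morphism from $E$ to $N\in\cN$ factors through $N_{>a+1}$. This gives injectivity.
For surjectivity, take a roof $E\to F'\leftarrow F$ with $N:=\cone(F\to F')\in\cN$.
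Since $\Hom(N_{>a+1},F[1])=0$, the morphism $N_{>a+1}\to N$ lifts to $F'$.
After subtracting the resulting composition $E\to N_{>a+1}\to F'$, the morphism $E\to F'$ factors through $F$.
\end{proof}

Given $A\in\Db(X)$ and $a\in\mathbb{R}$, take any lift of $A$ and apply Lemma \ref{lem:torsion}, first for $\cQ(\leq a+1)$ and then for $\cQ(>a)$.
The second step only extends by an object of $\cQ(>a+1)$, so we obtain a lift
\[
C_a(A)\in{}^\perp\cQ(\leq a+1)\cap\cQ(>a)^\perp .
\]
By Lemma \ref{lem:hom}, $C_a$ is an additive functor, and there are natural morphisms $C_b(A)\to C_a(A)$ for $a\leq b$. Put
\[
T_{a,b}(A):=\fib(C_b(A)\to C_a(A))\in\cN\cap{}^\perp\cQ(\leq a)\cap\cQ(>b)^\perp=\cQ(a,b].
\]

\begin{lemma}\label{lem:compare}
Let $a\leq b$, $E\in{}^\perp\cQ(\leq b+1)$ and $F\in\cQ(>a)^\perp$.
If $u\colon E\to F$ has fiber $N\in\cN$, then $T_{a,b}(f_\ast E)\simeq N_{(a,b]}$.
\end{lemma}
\begin{proof}
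By Lemma \ref{lem:hom}, $u$ factors as $E\to C_b(f_\ast E)\to C_a(f_\ast E)\to F$.
The fibers of the three morphisms lie in $\cQ(>b)$, $\cQ(a,b]$ and $\cQ(\leq a)$, respectively.
\end{proof}

\subsection{The main estimate}

Now let $\tau=(W,\cQ)\in\Sm(\cN)$, and fix an extension $W\colon\Kn(Y)\to\mathbb{C}$.

\begin{lemma}\label{lem:linear}
Fix $a\leq b$. For $A\in\cP(\phi)$ with $0<\phi\leq1$, we have
\[
m_\tau(T_{a,b}(A))\lesssim|Z(A)|\qquad\text{and}\qquad c(C_a(A))\lesssim|Z(A)|.
\]
\end{lemma}
\begin{proof}
Set $\nu_r(A):=m_\tau(T_{-r,r}(A))$ for $r\geq0$ and $A\in\Db(X)$.
This is additive on direct sums and, by Lemma \ref{lem:compare}, bounds $m_\tau(T_{a,b}(A))$ whenever $[a,b]\subseteq[-r,r]$.
We claim that for every triangle $A_1\to A_2\to A_3$,
\begin{equation}\label{eq:sub}
\nu_r(A_2)\leq\nu_{r+1}(A_1)+\nu_{r+1}(A_3).
\end{equation}
Apply the natural transformation $C_r\to C_{-r-1}$ to $A_3[-1]\to A_1$.
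The $3\times3$ lemma gives a morphism $u\colon E\to F$ between the two cones, and a triangle
\[
T_{-r-1,r}(A_1)\longrightarrow\fib(u)\longrightarrow T_{-r,r+1}(A_3).
\]
Here $f_\ast E\simeq A_2$, $E\in{}^\perp\cQ(\leq r+1)$ and $F\in\cQ(>-r)^\perp$.
Lemma \ref{lem:compare} gives $\nu_r(A_2)\leq m_\tau(\fib(u))$, and \eqref{eq:sub} follows from subadditivity of mass.

The objects $A$ in the statement have uniformly bounded amplitude.
Proposition \ref{prop:generation} and \eqref{eq:sub} now give $\nu_r(A)\leq\ell k\,\nu_{r+\ell}(G)\lesssim c(A)\lesssim|Z(A)|$.
This proves the first inequality.

The $\cR$-factors of $C_a(A)$ with phase outside $(0,1]$ lie in $\cN$.
The two orthogonality conditions on $C_a(A)$ therefore confine its phases to a fixed bounded interval.
By Lemma \ref{lem:c}(iii), there is a perfect complex $P$, independent of $A$, with $c(C_a(A))=\hom(P,C_a(A))$.
By Definition \ref{def:mH}(b), we have $P\in{}^\perp\cQ(\leq a'+1)$ for some $a'\leq a$.
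The triangle $T_{a',a}(A)\to C_a(A)\to C_{a'}(A)$ and Lemma \ref{lem:hom} give
\[
c(C_a(A))\leq\hom(P,T_{a',a}(A))+\hom(f_\ast P,A)\lesssim m_\tau(T_{a',a}(A))+c(A)\lesssim|Z(A)|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:estimate}
There is $\kappa>0$ such that, for every $\phi$ and every $E\in\cR(\phi)$, there exists $\rho\geq0$ with
\[
|W(E)-\rho e^{i\pi\phi}|\leq\kappa|Z(f_\ast E)|,\qquad c(E)\leq\kappa\bigl(|Z(f_\ast E)|+\rho\bigr).
\]
\end{proposition}
\begin{proof}
We may assume $0<\phi\leq1$. Put $A:=f_\ast E$ and $T:=T_{-1,1}(A)$.
By Lemma \ref{lem:hom}, the natural morphism factors as $C_1(A)\to E\to C_{-1}(A)$.
The fibers $U$ and $V$ of these two morphisms lie in a triangle
\[
U\longrightarrow T\longrightarrow V,\qquad U\in\cQ(\geq\phi-1),\quad V\in\cQ(\leq\phi),
\]
where the phase bounds follow from the definition of $\cR(\phi)$.
Take $\rho:=m_\tau(V)$. We claim that
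\begin{equation}\label{eq:ray}
|W(V)-\rho e^{i\pi\phi}|\leq4m_\tau(T).
\end{equation}

Take cohomology for the heart $\cQ(\phi-1,\phi]$, on which $W':=-e^{-i\pi\phi}W$ is a stability function.
The objects of this heart with real charge form the Serre subcategory $\cQ(\phi)$.
We have $H^iV=0$ for $i<0$ and $H^iV\simeq H^iT$ for $i\geq2$. There is an exact sequence
\[
H^0T\longrightarrow H^0V\longrightarrow H^1U\longrightarrow H^1T\longrightarrow H^1V\longrightarrow0,\qquad H^1U\in\cQ(\phi).
\]
Thus $H^1V$ is the quotient of $H^1T$ by a subobject of maximal possible phase, and so $m_\tau(H^iV)\leq m_\tau(H^iT)$ for all $i\geq1$.

For any quotient $Q$ of $H^0V$, the cokernel of $H^0T\to Q$ lies in $\cQ(\phi)$, where $W'\leq0$.
By Lemma \ref{lem:quotient}, $\Re W'(Q)$ and $\Im W'(Q)$ are at most $m_\tau(H^0T)$.
Let $z_k$ be the $W'$-charges of the HN factors of $H^0V$.
The factors with $\Re z_k>0$ make up a quotient of $H^0V$, and therefore
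\[
|W'(H^0V)+m_\tau(H^0V)|\leq\sum_k\bigl|z_k+|z_k|\bigr|\leq2\sum_k\bigl(\Im z_k+\max\{0,\Re z_k\}\bigr)\leq4m_\tau(H^0T).
\]
Each $H^iV$ with $i\geq1$ contributes at most $2m_\tau(H^iT)$ to $|W'(V)+\rho|$. This proves \eqref{eq:ray}.

Both assertions now follow from the triangle $V\to E\to C_{-1}(A)$ and Lemma \ref{lem:linear}, because $|W|\lesssim c$ and $c(V)\lesssim\rho$.
\end{proof}

\subsection{Construction of degenerations}

We say that $\tau=(W,\cQ)$ is \emph{adapted to points} if, for all closed points $y\in Y$,
\[
\Hom(\cQ(\geq1),\cO_y)=0=\Hom(\cO_y,\cQ(\leq1)).
\]
After a rotation, we normalize geometric stability conditions so that skyscraper sheaves have phase $1$.

\begin{theorem}\label{thm:glue}
Let $\tau=(W,\cQ)\in\Sm(\cN)$.
There is a degeneration $\sigma_\epsilon$ to $\sigma$ with central charges $Z_\epsilon=Z\circ f_\ast+\epsilon W$ and limit slicing $\cR$.

If $\sigma$ is geometric and $\tau$ is adapted to points, then the $\sigma_\epsilon$ are geometric for a suitable extension of $W$.
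\end{theorem}
\begin{proof}
Let $0\neq E\in\cR(\phi)$, put $z:=|Z(f_\ast E)|$, and take $\rho$ from Proposition \ref{prop:estimate}.
Then $z+\rho>0$, since $c(E)>0$, and
\[
|Z_\epsilon(E)-(z+\epsilon\rho)e^{i\pi\phi}|\leq\epsilon\kappa z .
\]
For small $\epsilon$, the phase of $Z_\epsilon(E)$ therefore differs from $\phi$ by less than $\delta:=\pi^{-1}\arcsin(2\epsilon\kappa)$, and $c(E)\leq2\kappa\epsilon^{-1}|Z_\epsilon(E)|$.
Proposition \ref{prop:deform} gives a stability condition $\sigma_\epsilon=(Z_\epsilon,\cP_\epsilon)$ with $d_{\mathrm{sl}}(\cP_\epsilon,\cR)\leq\delta$.
By the last assertion of that proposition, $\sigma_\epsilon\in\Sm(Y)$.

Two stability conditions with the same central charge and slicing distance less than $1$ coincide \cite[Lemma 6.4]{Bri07}.
Hence our family agrees locally with the continuous family given by Bridgeland's deformation theorem, and it is a degeneration.

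For the second assertion, subtract from $W$ a multiple of $\chi(Y,-)$, which vanishes on $\cN$, so that $W(\cO_y)=0$.
Then $\cO_y\in\cR(1)$, and $Z_\epsilon(\cO_y)=Z(\cO_x)$ is real and negative, where $x=f(y)$.
It suffices to show that $\lambda_1(F)<0$ for every triangle $F\to\cO_y\to G$ with nonzero $F,G\in\cW_1$.

The HN factors of $f_\ast F$ and $f_\ast G$ have phases within $\delta$ of $1$, and their charges add up to $Z(\cO_x)$.
By the support property of $\sigma$, their classes lie in a finite set independent of $y$ and $\epsilon$.
For small $\epsilon$ they therefore all have phase $1$.
Since $\cO_x$ is stable, either $F\in\cN$ or $G\in\cN$.

The triangle is a short exact sequence in $\cR(\frac12,\frac32]$, and $\tau$ is adapted to points.
In the first case this forces $F\in\cQ(1-\delta,1)$, so $\lambda_1(F)<0$.
In the second it forces $G\in\cQ(1,1+\delta)$, so $\lambda_1(F)=-\lambda_1(G)<0$.
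\end{proof}

\begin{lemma}\label{lem:restrict}
Suppose that $\sigma'=(Z',\cP')\in\Sm(Y)$ satisfies $f_\ast\cP'(\phi)\subseteq\cP[\phi-\frac14,\phi+\frac14]$ for all $\phi$.
Then $\sigma'$ restricts to an element of $\Sm(\cN)$, which is adapted to points if $\sigma'$ is geometric.
\end{lemma}
\begin{proof}
Consider a triangle $F\to N\to G$ with $N\in\cN$, $F\in\cP'(\geq\phi)$ and $G\in\cP'(\leq\phi)$.
Then $f_\ast G\simeq f_\ast F[1]$ lies in $\cP(\leq\phi+\frac14)\cap\cP(\geq\phi+\frac34)=0$.
Hence $\cN$ is closed under HN truncations, which gives the first assertion.
It also follows that $\cN\cap\cP'(1)$ is closed under subobjects and quotients in $\cP'(1)$.
If $\cO_y\notin\cN$ is simple in $\cP'(1)$, it has no nonzero morphisms to or from this subcategory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
As $\Sm(X)\neq\varnothing$, (i) implies (ii).
Lemma \ref{lem:restrict}, applied to $\sigma_\epsilon$ for small $\epsilon$, shows that (ii) implies (iii).
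Theorem \ref{thm:glue} shows that (iii) implies (i).
\end{proof}

\section{Geometric applications}

\subsection{Fibers of dimension at most two}

We first check that pushforward is a Verdier localization.
This is the argument of \cite[Theorem 2.14]{BKS18} for one-dimensional fibers, carried out after a tilt of the kind used in \cite{Bri02,TU10}.

\begin{lemma}\label{lem:localization}
If $f_\ast\cO_Y\simeq\cO_X$ and the fibers of $f$ have dimension at most two, then $\Db(Y)/\cN\simeq\Db(X)$.
\end{lemma}
\begin{proof}
The sheaves with $R^2f_\ast=0$ form the torsion class of a torsion pair $(\cT,\cF)$ in $\Coh(Y)$.
As $\cT$ contains all quotients of pullbacks of vector bundles, $R^0f_\ast$ vanishes on $\cF$.

For $A\in\Db(X)$ and $m\gg0$, take the triangle $L'\to f^\ast A\to L_m(A)$ with $L'\in\D^{\leq-m}$, $H^{-m}(L')\in\cT$, $L_m(A)\in\D^{\geq-m}$ and $H^{-m}(L_m(A))\in\cF$.
Then $f_\ast L'\in\D^{\leq1-m}$, while $f_\ast f^\ast A\simeq A$ and $f_\ast L_m(A)[-1]$ lie in $\D^{\geq2-m}$.
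Hence $f_\ast L'=0$, and $L_m(A)\in\Db(Y)$ is a lift of $A$.

For $F\in\Db(Y)$ and $m\gg0$, adjunction shows that $f_\ast$ induces a bijection $\Hom(L_m(A),F)\simeq\Hom(A,f_\ast F)$.
In particular, every $E\in\Db(Y)$ receives a morphism from $L_m(f_\ast E)$ with cone in $\cN$.
Using such morphisms as denominators of roofs, we see that $\Db(Y)/\cN\to\Db(X)$ is fully faithful.
\end{proof}

\subsection{Slopes on the exceptional locus}

In this subsection and the next, $f$ is as in Theorem \ref{thm:main1}.
In case (i) we have $f_\ast\cO_Y\simeq\cO_X$ by Kawamata--Viehweg vanishing, so Lemma \ref{lem:localization} applies in both cases.
Let $\Sigma\subset Y$ be the exceptional locus. Then $\dim\Sigma\leq2$ and $\dim f(\Sigma)\leq1$.
Let $L$ be the pullback of a very ample divisor on $X$.

Given a very ample divisor $H$ on $Y$, define $r$ and $d$ on complexes supported on $\Sigma$ by
\[
\chi(F(mH))=\tfrac12r(F)m^2+d(F)m+\chi(F).
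\]
Both extend to linear forms on $\Kn(Y)$.
A sheaf supported on $\Sigma$ has slope $\mu:=d/r$, with $\mu=+\infty$ if $r=0$.
HN filtrations exist for $\mu$ by \cite[Section 1.6]{HL10}.

\begin{lemma}\label{lem:polarization}
One can choose $H$, a number $\beta>0$, and an effective Weil divisor $D_1$ supported on $\Sigma$, such that:
\begin{enumerate}
\item $\mu(\cO_D(jL))>\beta$ for $|j|\leq1$ and every closed subscheme $D$ supported on $\Sigma$ with $\cO_D$ pure of dimension two;
\item every $\mu$-semistable pure two-dimensional sheaf supported on $\Sigma$ is an $\cO_{D_1}$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
There is nothing to prove unless $Y$ is a terminal threefold and $\Sigma$ contains a divisor.
Then $Y$ has isolated singularities, so intersection numbers of Weil divisors with $H$ can be computed on a general, smooth member of $|H|$.
The subschemes in (i) are the nonzero effective Weil divisors supported on $\Sigma$.
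Riemann--Roch on that smooth surface gives
\[
r(\cO_D)=H^2D,\qquad d(\cO_D(jL))=-\tfrac12HD(D+K_Y)+jHLD.
\]

Take $H=H_0+tL$, with $H_0$ very ample and $t$ a positive integer.
Write $D=D'+D''$, where the components of $D'$ map to points and those of $D''$ map to curves.
Set
\[
q_t(D):=-HD^2=q_0(D)+t\,q(D''),\qquad q(D''):=-LD''^2.
\]
The intersection matrix of contracted curves on a smooth surface is negative definite.
Applying this to general members of $|H_0|$ and $|L|$, we find that $q_0$ is positive definite in $D'$ and $q$ is positive definite in $D''$.
Hence $q_{t_0}$ is positive definite for some $t_0$.

For effective $D$, the cycles $H_0D'$ and $LD$ are effective and contracted, so $-K_Y$ is nonnegative on them. Also $L^2D=0$. Therefore, for $|j|\leq1$,
\[
2d(\cO_D(jL))\geq q_{t_0}(D)+(t-t_0)\,q(D'')-H_0(K_Y+2L)D''.
\]
Since $D''$ is integral, for $t\gg0$ the right side is at least $q_{t_0}(D)$ for all $D$.
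Fix such a $t$. As $q_{t_0}(D)/H^2D$ is bounded below by a positive constant, (i) follows.

Let $\Sigma_i$ be the prime divisors in $\Sigma$.
The matrix $(-H\Sigma_i\Sigma_j)$ is positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries.
Thus there is an effective $D_1$ with $HD_1\Sigma_i<0$ for all $i$.
Let $F$ be as in (ii), and suppose that $I:=\mathcal{I}_{D_1}F\neq0$.
On the smooth locus of $Y$, the sheaf $I(D_1)$ is a quotient of $F$.
It extends to a quotient $Q$ of $F$ with $r(Q)=r(I)$ and $d(Q)=d(I)+HD_1[I]<d(I)$, where $[I]$ is the $2$-cycle of $I$.
Then $\mu(F)\leq\mu(Q)<\mu(I)\leq\mu(F)$, a contradiction.
\end{proof}

For $b\in\{0,\beta\}$, let $\cT_b$ and $\cF_b$ be the categories of sheaves supported on $\Sigma$ whose HN slopes are all $>b$ and all $\leq b$, respectively.
Let $\cA_b:=\langle\cF_b[1],\cT_b\rangle$ be the tilted heart on the category $\D^{\mathrm{b}}_\Sigma(Y)$ of complexes supported on $\Sigma$.
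Put $\Gamma(F):=\mathbf{R}\Gamma(Y,F\oplus F(L))$.

\begin{proposition}\label{prop:heart}
For $b\in\{0,\beta\}$, we have $\Gamma(\cA_b)\subseteq\D^{[0,1]}$.
The category $\cN$ is closed under the truncation functors of $\cA_b$, so $\cH_b:=\cN\cap\cA_b$ is the heart of a bounded $t$-structure on $\cN$.
\end{proposition}
\begin{proof}
Let $j\in\{0,1\}$.
A nonzero section of $F(jL)$, with $F\in\cF_\beta$, would give a subsheaf $\cO_D(-jL)\subseteq F$, contradicting Lemma \ref{lem:polarization}(i).

Suppose that $H^2(Y,T(jL))\neq0$ for some $T\in\cT_0$. Then $Y$ is a terminal threefold, hence Cohen--Macaulay.
Write $T^\vee:=\mathcal{E}xt^1(T,\omega_Y)$, which is pure of dimension two.
By Serre duality $T^\vee(-jL)$ has a nonzero section, so $T^\vee$ contains a sheaf $G=\cO_D(jL)$.
The dual morphism $T\to G^\vee$ is surjective at the generic points of $D$.
Its image has $d\leq d(G^\vee)=-d(G)<0$, where the equality follows from Serre duality because the higher $\mathcal{E}xt$ sheaves of $G$ have finite support.
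This contradicts $T\in\cT_0$. The first assertion follows.

Next, $\cN=\{F\in\D^{\mathrm{b}}_\Sigma(Y)\mid\Gamma(F)=0\}$.
Indeed, two hyperplane sections of $X$ have no common zero on $f(\Sigma)$.
If $\Gamma(F)=0$, their Koszul complex shows that all twists of $f_\ast F$ are acyclic, so $f_\ast F=0$.

Finally, let $N\in\cN$ and truncate with respect to $\cA_b$.
Then $\Gamma(\tau^{\leq0}N)\in\D^{\leq1}$ is isomorphic to $\Gamma(\tau^{\geq1}N)[-1]\in\D^{\geq2}$, so both vanish.
\end{proof}

Let $G\in\cH_0$, and let $T''$ be the maximal quotient of the sheaf $H^0(G)$ lying in $\cF_\beta$.
The $\cA_\beta$-truncation triangle of $G$ then gives a short exact sequence in $\cH_0$,
\begin{equation}\label{eq:split}
0\longrightarrow G'\longrightarrow G\longrightarrow T''\longrightarrow0,\qquad G'\in\cH_\beta,\quad T''[1]\in\cH_\beta.
\end{equation}

\subsection{A stability condition on the kernel}

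\begin{theorem}\label{thm:kernel}
The pair $\tau_0:=(r+id,\cH_0)$ belongs to $\Sm(\cN)$, and a small rotation of it is adapted to points.
\end{theorem}
\begin{proof}
\emph{Step 1: $\tau_0$ is a pre-stability condition.}
We have $d\geq0$ on $\cA_0$. If $d(G)=0$, then $H^0(G)$ has finite support and $r(G)=-r(H^{-1}G)\leq0$.
If also $r(G)=0$, then $G$ is a sheaf with finite support, and such a sheaf lies in $\cN$ only if it is zero.
Thus $r+id$ is a stability function on $\cH_0$.

Its image is discrete, and every subobject of $G\in\cH_0$ has $0\leq d\leq d(G)$ and $r\geq-r(H^{-1}G)$.
So the subobjects whose real part is below a given bound have only finitely many classes $(r,d)$.
This implies that $G$ has an HN filtration \cite[Corollary 3.6]{Bay19}.
Conditions (a) and (b) of Definition \ref{def:mH} are clear.

\emph{Step 2: ranks are bounded by mass.}
Let $G\in\cH_0$, with cohomology sheaves $F:=H^{-1}(G)$ and $T:=H^0(G)$, and put $m:=m_{\tau_0}(G)$.
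Lemma \ref{lem:quotient} and \eqref{eq:split} give $r(T'')\leq m$.
The kernel $T'\in\cT_\beta$ of $T\to T''$ satisfies $\beta\,r(T')\leq d(T')\leq d(G)\leq m$.
Since $r(F)=r(T)-r(G)$, we obtain
\begin{equation}\label{eq:rank}
r(T)+r(F)\lesssim m.
\end{equation}

\emph{Step 3: projection to the plane.}
Three sections of $H$ without a common zero on $\Sigma$ define a morphism $p$ from a neighborhood of $\Sigma$ to $\mathbb{P}^2$.
It is finite on each closed subscheme supported on $\Sigma$.
Hence $p_\ast\colon\D^{\mathrm{b}}_\Sigma(Y)\to\Db(\mathbb{P}^2)$ is $t$-exact and preserves Hilbert polynomials.
We define $r,d,\mu$ on $\mathbb{P}^2$ by the same formulas as before.

Put $\mathcal{B}:=p_\ast\cO_{D_1}$, and choose $e\geq0$ such that $\mathcal{B}(e)$ is globally generated.
Let $S$ be a $\mu$-semistable pure two-dimensional sheaf supported on $\Sigma$.
By Lemma \ref{lem:polarization}(ii), $p_\ast S$ is a $\mathcal{B}$-module, and its $\mathcal{B}$-submodules correspond to the subsheaves of $S$.
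Let $M$ and $Q$ be the first and last HN factors of the torsion-free sheaf $p_\ast S$.
The submodule $\mathcal{B}M$ is a quotient of a sum of copies of $M(-e)$, so $\mu(M)\leq\mu(S)+e$.
There is a nonzero $\mathcal{B}$-linear morphism $p_\ast S\to\mathcal{H}om(\mathcal{B},Q)$, whose target embeds in a sum of copies of $Q(e)$, so $\mu(Q)\geq\mu(S)-e$.

Applying this to the HN factors of $T$ and $F$, we see that every quotient of $p_\ast T$ has $d\geq-er$, and every subsheaf of $p_\ast F$ has $d\leq er$.

\emph{Step 4: the mass-Hom bound.}
Since $\mathbf{R}\Gamma(Y,G)=0$, the complex $p_\ast G$ lies in $\langle\cO(-2),\cO(-1)\rangle$.
This is the derived category of the Kronecker quiver with three arrows, which is hereditary.
Therefore $p_\ast G=\bigoplus_kM_k$, where each $M_k$ is a shift of the cone of a morphism $\cO(-2)^{\oplus a_k}\to\cO(-1)^{\oplus b_k}$.
As $d(\cO(-1))=\frac12$ and $d(\cO(-2))=-\frac12$, we have $a_k+b_k=2|d(M_k)|$.

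The cohomology sheaves $F_k$ and $T_k$ of $M_k$ are direct summands of $p_\ast F$ and $p_\ast T$.
By Step 3, $d(M_k)=d(T_k)-d(F_k)\geq-e(r(T_k)+r(F_k))$.
Computing $c$ with the embedding given by $H$, and using the projection formula and \eqref{eq:rank}, we conclude that
\[
c(G)\lesssim\sum_k|d(M_k)|\leq d(G)+2e\bigl(r(T)+r(F)\bigr)\lesssim m.
\]
Hence $\tau_0\in\Sm(\cN)$.

\emph{Step 5: skyscraper sheaves.}
It suffices to consider $y\in\Sigma$. Let $b\in\{0,\beta\}$.
The function $d-br$ is nonnegative on $\cA_b$ and vanishes on $\cO_y$.
So every subobject of $\cO_y$ in $\cA_b$ is a sheaf with finite support, and $\cO_y$ is simple in $\cA_b$.
The functor $H^0\Gamma$ is left exact on $\cA_b$ and does not vanish on $\cO_y$.
Therefore $\Hom(\cO_y,\cH_b)=0$.

Let $\cQ_0$ be the slicing of $\tau_0$, and put $\eta:=\pi^{-1}\arctan\beta$.
In \eqref{eq:split}, a nonzero $G'$ has $d\geq\beta r$, so its charge has phase at least $\eta$.
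Thus $G'=0$ whenever $G\in\cQ_0(0,\eta)$, which shows that $\cQ_0(1,1+\eta)\subseteq\cH_\beta$.
Since $\cO_y\in\cA_0$, we obtain
\[
\Hom(\cQ_0(>1),\cO_y)=0=\Hom(\cO_y,\cQ_0(<1+\eta)).
\]
The rotation of $\tau_0$ with slicing $\cQ(\phi):=\cQ_0(\phi+\eta/2)$ is therefore adapted to points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Combine Lemma \ref{lem:localization}, Theorem \ref{thm:kernel} and Theorem \ref{thm:glue}.
\end{proof}

\subsection{Threefolds with canonical singularities}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By a theorem of Reid \cite[Theorem 6.23]{KM98}, there is a projective crepant birational morphism $Y_0\to X$ with $Y_0$ terminal.
By Chen \cite{Che16}, every terminal threefold singularity is resolved by a sequence of divisorial contractions to points.
These are morphisms between terminal threefolds with relatively ample anticanonical class.
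Each is the blowup of an ideal cosupported at a point, so it can be performed on a projective variety.
We obtain a tower
\[
f\colon Y=Y_k\longrightarrow\cdots\longrightarrow Y_0\longrightarrow X
\]
with $Y$ smooth, in which each step satisfies Theorem \ref{thm:main1}(i).
Lemma \ref{lem:localization} applies to $f$.

Choose a geometric $(Z,\cP)\in\Sm(X)$, and apply Theorem \ref{thm:main1} to each step in turn, with sufficiently small parameters.
This gives a geometric $(Z',\cP')\in\Sm(Y)$ with $f_\ast\cP'(\phi)\subseteq\cP[\phi-\frac14,\phi+\frac14]$ for all $\phi$.
By Lemma \ref{lem:restrict}, it restricts to an element of $\Sm(\ker f_\ast)$ adapted to points.
Theorem \ref{thm:glue} now applies to $f$ and every $\sigma\in\Sm(X)$.
\end{proof}

\section{Hearts of finite length and singular surfaces}

Recall from \cite[Theorem 1.1 and Proposition 3.7]{Cho26} that the lift $\sigma^\sharp_{\cH}$ of $\sigma=(Z,\cP)$ has central charge $Z\circ f_\ast$.
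Its heart is the unique heart $\mathcal{B}$ with $f_\ast\mathcal{B}\subseteq\cP(0,1]$ and $\mathcal{B}\cap\cN=\cH$.
Objects of $\mathcal{B}$ with zero charge are given phase $1$.

\begin{proof}[Proof of Theorem \ref{thm:main4}]
Let $\cQ$ be the slicing of $\cN$ with $\cQ(1)=\cH$ and $\cQ(\phi)=0$ for $\phi\notin\mathbb{Z}$.
It satisfies Definition \ref{def:mH}(b), so Proposition \ref{prop:glue} gives a slicing $\cR$, and $\cR(0,1]=\mathcal{B}$.
For $0<\phi<1$, a nonzero object of $\cR(\phi)$ has nonzero charge of phase $\phi$, while objects of $\cR(1)$ have real charge.
Hence $\cR$ is the slicing of $\sigma^\sharp_{\cH}$.

If a numerical stability condition $(Z',\cP')$ satisfies $d_{\mathrm{sl}}(\cP',\cR)<\frac12$, then $-\Re Z'$ is positive on each $S_i\in\cR(1)$.
This proves necessity.

Conversely, let $W\colon\Kn(Y)\to\mathbb{R}$ be negative on all the $S_i$.
On $\cH$ we have $c\lesssim\operatorname{length}\lesssim|W|$, so $(W,\cQ)\in\Sm(\cN)$.
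Theorem \ref{thm:glue} gives a degeneration $\sigma_\epsilon\to\sigma^\sharp_{\cH}$, with $\Im Z_\epsilon=\Im Z\circ f_\ast$.

To see that the heart is constant, let $E\in\cP_\epsilon(\psi)$ with $|\psi|<\delta$.
The $\cR$-truncation triangle $E_{>0}\to E\to E_{\leq0}$ lies in $\cW_\psi$.
If $E_{>0}\neq0$, then $\Im Z_\epsilon(E_{>0})>0$, and semistability forces $\psi>0$.
If $E_{\leq0}\neq0$, then $\Im Z_\epsilon(E_{\leq0})\leq0$, and semistability forces $\psi\leq0$.
It follows that $\cP_\epsilon(0,1]\subseteq\cR(0,1]$, so the two hearts are equal.

Finally, let $f$ be the minimal resolution of a surface with ADE singularities.
Every heart of a bounded $t$-structure on $\cN$ is the image of $\Coh(Y)\cap\cN$ under a braid group element \cite{HW26}, \cite[Theorem 5.4]{Cho26}.
It therefore has finite length, and its simple objects form a basis of $\mathrm{K}(\cN)$.
The Euler form is positive definite on $\mathrm{K}(\cN)$, so their classes are linearly independent in $\Kn(Y)$, and the required linear form exists.
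\end{proof}

For threefolds, the numerical condition in Theorem \ref{thm:main4} is a real restriction.

\begin{example}
Let $f$ be a projective small resolution of a nodal threefold, with exceptional curves $C_1,\dots,C_k$, and suppose that $C_1$ and $C_2$ are numerically equivalent.
This happens for a general quintic containing a plane.
The objects $\cO_{C_1}(-1)[1],\cO_{C_2}(-1),\dots,\cO_{C_k}(-1)$ are the simple objects of a heart $\cH$ on $\cN$, and the first two have opposite numerical classes.
So for $\sigma\in\Sm(X)$, the lift $\sigma^\sharp_{\cH}$ is not a limit of numerical stability conditions on $Y$, although the lift along $\Coh(Y)\cap\cN$ is.
\end{example}

\end{document}
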